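# Polynomial Sharing for Non-Interactive Multi-Party Computation with Logarithmically Many Colluders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-interactive secure multi-party computation (NIMPC). Each of $n$ parties holds a private bit and some correlated randomness, and sends one message to an evaluator, who must recover a function of the bits. Up to $t$ parties may collude with the evaluator. They must learn nothing beyond the outputs obtained by varying their own bits. For general formulas and branching programs, the known protocols have overhead $n^{O(t)}$, which is polynomial only for constant $t$. We give a perfectly secure protocol whose communication and running time are $2^t\,\mathrm{poly}(n,s)$ for every branching program of size $s$. Thus $O(\log n)$ colluders can be tolerated at polynomial cost. Like the polynomial sharing of Akbari Nodehi and Maddah-Ali, the protocol replaces many independent protocol instances by the evaluations of one product of matrix polynomials. It protects that product by masks placed at the exponents $1,2,4,\dots,2^t$. Under the nondeterministic exponential time hypotheses, the base $2$ in the running time is optimal, and $\omega(\log n)$ colluders cannot be tolerated in polynomial time.

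## I. Introduction

Private data is often held by devices that cannot take part in an interactive protocol. They are configured once, and later each sends a single report to a server. The server should obtain an agreed function of the data and nothing else, even if it has compromised some of the devices.

When no device is compromised, this is the *private simultaneous messages* (PSM) problem, which has efficient and perfectly secure solutions for formulas and branching programs [2]–[4]. Beimel et al. [5] introduced NIMPC to deal with collusion. A colluding party can compute its message for either value of its input. A coalition of $t$ parties can therefore evaluate the function at $2^t$ points, and a protocol is called *$t$-robust* if this is all that the coalition learns.

Beimel et al. showed that natural PSM protocols are not even $1$-robust. They also gave a protocol for all functions and all $t$, at a cost polynomial in $2^n$. Benhamouda, Krawczyk and Rabin [6] then made any PSM protocol $t$-robust with overhead $n^{O(t)}$ (see also the correction in [7]). This gives efficient protocols for formulas when $t$ is constant. At the other extreme, an efficient protocol with $t$ close to $n$ would be a statistically secure obfuscator, which is unlikely to exist [5], [8]. The range in between has remained open: *how many colluders can be tolerated in polynomial time?*

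Coded computing has faced a similar multiplicative overhead. To multiply two massive private matrices, one can split the job into $k^2$ sub-jobs and protect each one separately, using about $2k^2t$ workers. Akbari Nodehi and Maddah-Ali [1] instead encode all the blocks of a matrix in one polynomial, and put random masks at selected exponents. The number of workers is then the number of terms in a product of two such polynomials, at most $2k^2+2t-3$. They call this *polynomial sharing*. The construction of [6] is a form of job splitting, and we show that a similar remedy applies to it.

**Example 1 (An alarm rule on private sensors).** Each of $n=1000$ sensors reports one bit, and a server evaluates a Boolean formula that decides whether to raise an alarm. The server may have extracted the keys of ten sensors. It can then try $2^{10}=1024$ inputs, whichever sensors these are. Job splitting prepares for all choices of the ten sensors at once, and its overhead grows like $n^{t}$, here $10^{30}$. We would like to pay only for the $1024$ inputs that one coalition can reach.

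In this paper, every possible input plays the role of a worker and receives its own evaluation point. The randomness of a PSM protocol is shared among these workers by polynomials with $2^t$ coefficients. The PSM messages are products of such polynomials, and so have low degree. The main difficulty is to reveal the evaluation at the actual input, using one message per party, while a coalition learns only the evaluations at the inputs it can reach. We do this with $t+1$ masks at exponents that are powers of two.

Section II states the problem, and Section III reviews the case without collusion. Section IV contains the main results, and Section V illustrates them for $t=1$. Sections VI–VIII develop the sharing, the procedures and the full algorithm. Section IX gives extensions. The longer proofs are in the appendices.

*Notation:* We write $[n]=\{1,\dots,n\}$, and boldface letters denote matrices. All fields have characteristic two, so addition and subtraction coincide. For $T\subseteq[n]$, a *subcube with free set $T$* is a subset of $\{0,1\}^n$ obtained by fixing all coordinates outside $T$. A uniform polynomial of degree less than $D$ has $D$ independent uniform coefficients.

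### A. Related Results

The closest work is [6], from which we keep the plan of releasing a PSM instance selected by a linear function of the input. Better bounds are known for special classes, such as group products and symmetric functions [5]–[7]. We know of no earlier protocol for all formulas that has polynomial cost for any unbounded $t$.

Polynomial sharing [1] builds on Shamir sharing [9], the BGW protocol [10] and polynomial codes [11]. From [1] we take its replacement of job splitting by a single product of matrix polynomials. Our masks at a sparse set of exponents, and our re-sharing followed by aggregation, resemble steps of [1]. The exponents themselves are different here. Later work on choosing exponents [12], [13] concerns the number of workers in matrix multiplication.

Polynomials were used to make a one-time scheme reusable a bounded number of times in functional encryption [14]. Our release procedure is a non-interactive relative of oblivious polynomial evaluation [15], and its analysis uses Ore's subspace polynomials [16]. The converse is a quantitative form of the argument of Goldwasser and Rothblum [8].

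## II. Problem Setting

The system consists of a dealer, $n$ parties and an evaluator. Party $j$ holds $x_j\in\{0,1\}$, and the evaluator wants $f(x)$ for a function $f:\{0,1\}^n\to\{0,1\}$. There are three phases.

1. *Dealing:* Before the inputs are known, the dealer samples $(r_1,\dots,r_n)$ and gives $r_j$ to party $j$.
2. *Encoding:* Party $j$ sends the evaluator a message, which is a function of $x_j$ and $r_j$.
3. *Decoding:* The evaluator applies a fixed function to the $n$ messages.

For $T\subseteq[n]$, the *view* of $T$ consists of $r_j$ for $j\in T$ and the messages of the parties outside $T$. The *residual function* is $f$ with the inputs outside $T$ fixed to their actual values. Following [5], we impose two constraints.

1. *Correctness:* The evaluator outputs $f(x)$ with probability one.
2. *$t$-robustness:* For every $T$ with $|T|\le t$, a simulator that is given the truth table of the residual function samples the view of $T$ with exactly the right distribution.

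**Definition 1.** A *branching program of size $s$* has vertices $0,\dots,s$ and an affine form $w_{uv}(x)$ over $\mathbb F_2$ for each pair $u<v$. Its value is the sum, over all increasing paths from $0$ to $s$, of the product of the forms along the path.

This model includes formulas and ordinary deterministic branching programs, with a constant factor in size. Our objective is to find the least cost of $t$-robust protocols for it.

## III. Preliminaries: $t=0$

We first recall the protocol of Ishai and Kushilevitz [3], [4]. Given a branching program, define the $s\times s$ matrix $\mathbf M(x)$ as follows. Its $(u,v)$ entry is $w_{u-1,v}(x)$ for $u\le v$. Its subdiagonal entries are $1$, and its other entries are $0$.

Let $\delta_v$ be the leading $v\times v$ minor, with $\delta_0=1$. Expansion along the last column gives $\delta_v=\sum_{u\le v}w_{u-1,v}\,\delta_{u-1}$. This is also the recursion for the sum over paths, so $\det\mathbf M(x)=f(x)$. Since the entries are affine, we can write

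$$\mathbf M(x)=\sum_{i=1}^n\mathbf M_{i,x_i}$$

for fixed matrices $\mathbf M_{i,0},\mathbf M_{i,1}$.

Let $\mathbb F$ be a finite extension of $\mathbb F_2$. Let $\mathcal A$ be the group of upper triangular $s\times s$ matrices over $\mathbb F$ with unit diagonal. Let $\mathcal B$ be the subgroup of matrices that differ from the identity only in the last column.

**Lemma 1 ([4]).** If $\mathbf A\in\mathcal A$ and $\mathbf B\in\mathcal B$ are uniform and independent, the distribution of $\mathbf A\mathbf M(x)\mathbf B$ depends only on $s$ and $f(x)$.

*Proof.* For $v=1,\dots,s-1$ in turn, add multiples of row $v+1$ to the rows above it, so as to clear column $v$ above the subdiagonal. Then add multiples of the first $s-1$ columns to the last column, so as to clear its entries in rows $2,\dots,s$. The result $\mathbf H$ has ones on the subdiagonal, the determinant $f(x)$ in position $(1,s)$, and zeros elsewhere. Thus $\mathbf M(x)=\mathbf A_0\mathbf H\mathbf B_0$ with $\mathbf A_0\in\mathcal A$ and $\mathbf B_0\in\mathcal B$. The matrices $\mathbf A\mathbf A_0$ and $\mathbf B_0\mathbf B$ are again uniform and independent. ∎

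**Example 2 (A PSM protocol).** The dealer samples $\mathbf A$ and $\mathbf B$ as in Lemma 1, and uniform matrices $\mathbf S_1,\dots,\mathbf S_n$ subject to $\sum_i\mathbf S_i=\mathbf 0$. Party $i$ sends

$$\mathbf A\mathbf M_{i,x_i}\mathbf B+\mathbf S_i. \tag{1}$$

The evaluator adds the messages and takes the determinant, which equals $f(x)$. The messages are uniform subject to their sum being $\mathbf A\mathbf M(x)\mathbf B$. By Lemma 1, this *transcript* can be sampled from $n$, $s$ and $f(x)$ alone.

The argument fails under collusion, because a coalition sees transcripts for several inputs under the same $\mathbf A$ and $\mathbf B$.

**Example 3 (Job splitting).** In outline, the method of [6] divides the inputs into the $n^{O(t)}$ cosets of a code with distance greater than $t$. Each coset has its own independent PSM instance, and only the instance for the actual input is released. Any two inputs that a coalition can reach lie in different cosets, so no randomness is reused. The cost is proportional to the number of cosets.

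## IV. Main Results

**Theorem 1.** Let $1\le t\le n$ and $m=t\lceil\log_2(n+1)\rceil$. Every branching program of size $s$ has a correct and $t$-robust protocol in which each party sends at most

$$2^{t+2}\,n\,s^2\,m+1$$

bits and receives at most twice that many from the dealer. Dealing, encoding and decoding take time $2^t\,\mathrm{poly}(n,s)$. The simulator takes time $\mathrm{poly}(2^t,n,s)$, and needs to know only the size of the program.

**Remark 1.** For $t=O(\log n)$, every polynomial-size formula or branching program therefore has a polynomial-time protocol with perfect security. Table I compares this with earlier results.

**Table I. Protocols for a general branching program of size $s$**

| Work | Cost | Polynomial for |
|---|---|---|
| Ishai–Kushilevitz [3], [4] | $\mathrm{poly}(n,s)$, with $t=0$ | $t=0$ |
| Beimel et al. [5] | $2^{O(n)}$, for any $t$ | – |
| Benhamouda et al. [6], [7] | $n^{O(t)}\,\mathrm{poly}(n,s)$ | $t=O(1)$ |
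| Theorem 1 | $2^t\,\mathrm{poly}(n,s)$ | $t=O(\log n)$ |

The converse uses two hypotheses about proving that a CNF formula in $v$ variables is unsatisfiable (see [17]).

- The *nondeterministic exponential time hypothesis* (NETH) says that, for some $\epsilon>0$, this cannot be done for 3-CNF formulas in nondeterministic time $2^{\epsilon v}$.
- Its strong form (NSETH) says that, for every $\epsilon>0$, there is a $k$ such that it cannot be done for $k$-CNF formulas in nondeterministic time $2^{(1-\epsilon)v}$.

**Theorem 2.** Consider dealing and encoding algorithms that take a branching program and $t$ as inputs, and implement a correct and $t$-robust protocol.

(a) Under NSETH, they cannot run in time $2^{\delta t}\,\mathrm{poly}(n,s)$ for any constant $\delta<1$.

(b) Let $t(n)<n$ be computable in time $\mathrm{poly}(n)$, with $t(n)/\log n\to\infty$. Under NETH, they cannot run in time $\mathrm{poly}(n,s)$ for $t=t(n)$.

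**Remark 2.** Theorem 1 is unconditional. Theorem 2 is conditional and concerns running time. It does not exclude protocols with short messages and a very slow dealer. Its proof, in Appendix D, also applies when robustness is only statistical, provided that correctness is perfect.

## V. Motivating Example

**Example 4 ($t=1$).** Choose nonzero elements $\alpha_1,\dots,\alpha_n\in\mathbb F$, and give the string $y\in\{0,1\}^n$ the evaluation point $z=\sum_jy_j\alpha_j$. For now, suppose that $y$ is public. A colluding party $j$ can reach the two points $z$ and $z+\alpha_j$.

Replace each random field element of Example 2 by a uniform polynomial of degree less than $2$ in a variable $Z$. The two reachable points then have independent randomness. Each entry of (1) becomes a polynomial $P(Z)$ of degree less than $4$. We need to reveal $P(z)$, while the colluder learns nothing about $P$ except $P(z)$ and $P(z+\alpha_j)$.

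The obvious attempt is to reveal $P+(Z+z)R_0$ for a random polynomial $R_0$. This is affine in $y$, so the parties can deliver it as a sum of their messages. However, the colluder sees it for two values of $z$. The difference gives $R_0$, and then all of $P$ is exposed.

We therefore add a second mask, and reveal

$$W=P+(Z+z)R_0+(Z+z)^2R_1,$$

where $R_0$ and $R_1$ are uniform of degrees less than $3$ and $2$. Squaring is additive, so $W$ is still affine in $y$. By changing its bit, the colluder now learns only $E=R_0+\alpha_jR_1$, which is independent of $R_1$. In terms of $E$,

$$W=P+(Z+z)E+(Z+z)(Z+z+\alpha_j)R_1 .$$

The last term is uniform among the polynomials of degree less than $4$ that vanish at $z$ and $z+\alpha_j$. It hides everything about $P$ except its values at these two points.

**Remark 3.** For general $t$, the coalition can solve for $t$ linear combinations of $t+1$ masks. The combination that remains hidden is multiplied by a polynomial whose roots are exactly the reachable points. This holds for every coalition, although the dealer does not know which coalition will form.

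## VI. Polynomial Sharing over the Inputs

Let $\mu=\lceil\log_2(n+1)\rceil$, $m=t\mu$ and $\mathbb F=\mathbb F_{2^m}$. Choose distinct nonzero elements $\beta_1,\dots,\beta_n\in\mathbb F_{2^\mu}$. Fix an $\mathbb F_2$-linear identification of $\mathbb F_{2^\mu}^{\,t}$ with $\mathbb F$, and let $\alpha_j\in\mathbb F$ correspond to $(\beta_j,\beta_j^2,\dots,\beta_j^t)$. For $y\in\{0,1\}^n$, put

$$z(y)=\sum_{j=1}^ny_j\alpha_j .$$

**Definition 2.** A *polynomial sharing over the inputs* is a uniform polynomial $\rho\in\mathbb F[Z]$ of degree less than $2^t$. The *share* of $y$ is $\rho(z(y))$.

**Lemma 2.** On any subcube with at most $t$ free coordinates, the map $z$ is injective, and the shares are independent and uniform.

*Proof.* See Appendix A.

## VII. Procedures

Put $D=2^{t+1}$. The first procedure turns the messages of Example 2 into polynomials of degree less than $D$. The second releases one evaluation of such a polynomial.

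### A. Multiplication

The dealer replaces every free entry of $\mathbf A$, $\mathbf B$ and $\mathbf S_1,\dots,\mathbf S_{n-1}$ by an independent polynomial sharing over the inputs. It sets $\mathbf S_n(Z)=\sum_{i<n}\mathbf S_i(Z)$. For $i\in[n]$ and $c\in\{0,1\}$, it computes

$$\mathbf Q_{i,c}(Z)=\mathbf A(Z)\,\mathbf M_{i,c}\,\mathbf B(Z)+\mathbf S_i(Z). \tag{2}$$

These polynomials have degree at most $2(2^t-1)<D$. Evaluation commutes with sums and products. Hence, at each point, (2) gives the messages of one instance of Example 2. By Lemma 2, the instances at the points of a subcube with at most $t$ free coordinates are independent.

### B. Conditional Release

The inputs to this procedure are a polynomial $P$ of degree less than $D$, a party $i$ and a bit $b$. Its purpose is to reveal $P(z(y))$ if $y_i=b$, and nothing otherwise. We call it $\mathrm{Release}(P,i,b)$. For a matrix polynomial, it is run independently on each entry.

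1. *Step 1 – Masking:* For $k=0,\dots,t$, the dealer samples a uniform polynomial $R_k$ of degree less than $D-2^k$.

2. *Step 2 – Re-sharing:* The dealer samples uniform polynomials $U_1,\dots,U_n$ of degree less than $D$, subject to

   $$\sum_{j=1}^nU_j=P+\sum_{k=0}^tZ^{2^k}R_k . \tag{3}$$

   For every pair $(j,c)\in[n]\times\{0,1\}$ except $(i,1-b)$, it issues the *token*

   $$\tau_{j,c}=U_j+c\sum_{k=0}^t\alpha_j^{2^k}R_k . \tag{4}$$

3. *Step 3 – Aggregation:* If $y_i=b$, all the tokens $\tau_{j,y_j}$ exist. Since $a\mapsto a^{2^k}$ is additive, their sum is

   $$\sum_{j=1}^n\tau_{j,y_j}=P+\sum_{k=0}^t\bigl(Z+z(y)\bigr)^{2^k}R_k . \tag{5}$$

   Evaluating this sum at $Z=z(y)$ gives $P(z(y))$.

For a subcube $\mathcal C$, call an issued token $\tau_{j,c}$ *visible* if $y_j=c$ for some $y\in\mathcal C$. The following lemma is the main step of the paper.

**Lemma 3.** Let $\mathcal C$ be a subcube with at most $t$ free coordinates. Let $P$ and $P'$ have degree less than $D$, and suppose that $P(z(y))=P'(z(y))$ for all $y\in\mathcal C$ with $y_i=b$. Then the visible tokens have the same joint distribution in $\mathrm{Release}(P,i,b)$ and in $\mathrm{Release}(P',i,b)$.

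*Proof.* See Appendix B.

## VIII. The Proposed Algorithm

The evaluator must know the evaluation point, but that point must not reveal $x$. We therefore apply the procedures to a masked copy $y$ of the input.

**Algorithm 1.**

*Phase 1 – Dealing.*

1. Sample a uniform $u\in\{0,1\}^n$, and compute the polynomials (2).
2. For each $i\in[n]$ and $b\in\{0,1\}$, independently run $\mathrm{Release}(\mathbf Q_{i,\,b\oplus u_i},\,i,\,b)$.
3. Let $K_{j,c}$ be the list of the tokens with index $(j,c)$ from all these runs. Give party $j$ the value $r_j=(u_j,K_{j,0},K_{j,1})$.

*Phase 2 – Encoding.*

4. Party $j$ computes $y_j=x_j\oplus u_j$ and sends $(y_j,K_{j,y_j})$.

*Phase 3 – Decoding.*

5. For each $i$, aggregate the run $(i,y_i)$ to obtain $\mathbf Q_{i,x_i}(z(y))$.
6. Add these $n$ matrices and output the determinant of the sum.

**Theorem 3.** Algorithm 1 is correct and $t$-robust.

*Proof.* Write $z=z(y)$. By (5) and (2), the sum in Step 6 is $\mathbf A(z)\mathbf M(x)\mathbf B(z)$. Both outer factors are triangular with unit diagonal, so the determinant is $f(x)$. Robustness is proved in Appendix C. ∎

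### A. Computation and Communication Complexity

- *Communication:* A list $K_{j,c}$ has at most $2ns^2$ tokens. Each token consists of $D$ field elements of $m$ bits. A message therefore has at most $2^{t+2}ns^2m+1$ bits, and $r_j$ is at most twice as long.
- *Dealing:* The fields can be constructed in time $\mathrm{poly}(m)$ [18]. The products (2) take $O(ns^3)$ multiplications of polynomials of degree less than $D$, each costing $O(D\log D\log\log D)$ field operations [19]. Forming all the tokens takes $O(n^2s^2tD)$ field operations.
- *Encoding and decoding:* A party only selects a list. The evaluator uses $O(n^2s^2D)$ field operations for the sums and evaluations, followed by one determinant.

Since $t\le n$, each phase takes time $2^t\,\mathrm{poly}(n,s)$. Together with Theorem 3 and the simulator of Appendix C, this proves Theorem 1.

## IX. Extension

*Longer inputs and outputs.* A party with an $\ell$-bit input can act as $\ell$ parties. A coalition of $t$ parties then controls $t\ell$ bits, and the cost is $2^{t\ell}\,\mathrm{poly}(n,\ell,s)$. For several output bits, run an independent copy of the protocol for each bit.

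*Other PSM protocols.* Suppose that the messages of a PSM protocol are polynomials of degree at most $d\ge1$ in independent uniform elements of $\mathbb F$. The construction and proofs then apply unchanged with $D=d\,2^t$.

*General circuits.* Assume that there is a pseudorandom generator computable in $\oplus\mathrm L/\mathrm{poly}$, for instance in $\mathrm{NC}^1$. Applebaum, Ishai and Kushilevitz [20] show that every function $f$ with polynomial-size circuits then has a polynomial-size encoding $g(x;w)$ with three properties:

- Each output bit depends on at most four bits of $(x,w)$.
- The value $f(x)$ can be recovered efficiently from $g(x;w)$.
- For uniform $w$, the encoding can be simulated efficiently from $f(x)$, up to computational indistinguishability.

We combine this with Theorem 1, following the bootstrapping method of [21].

**Corollary 1.** Under this assumption, every function with polynomial-size circuits has a polynomial-cost protocol that is computationally $t$-robust for $t=O(\log n)$.

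*Proof.* Fix a nonzero $\mathbb F_2$-linear map $\lambda:\mathbb F\to\mathbb F_2$. For each bit $w_h$ of $w$, the dealer samples a sharing $\rho_h$ and defines $w_h(x)=\lambda(\rho_h(z(x)))$.

Multiplication by $z(x)$ is an $m\times m$ matrix over $\mathbb F_2$ whose entries are affine in $x$. Horner's rule therefore gives a branching program of size $O(2^tm)$ for $w_h(x)$. Each bit of $g(x;w(x))$ is a sum of at most sixteen products of at most four such programs or input bits. It too has a program of size $O(2^tm)$.

Pad these programs to a fixed common size and apply Theorem 1 to each. The simulator of that theorem does not need the programs. Hence the coalition's view can be sampled from the values $g(x';w(x'))$ at the at most $2^t$ reachable inputs $x'$. By Lemma 2, the strings $w(x')$ are independent and uniform. A hybrid argument over these polynomially many inputs replaces each value by its simulation from $f(x')$. ∎

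## X. Conclusion and Discussion

We reduced the overhead of $t$-robust non-interactive computation for branching programs from $n^{O(t)}$ to $2^t\,\mathrm{poly}(n)$. Under the hypotheses of Section IV, this determines the exponential dependence of the running time on $t$, and shows that $\Theta(\log n)$ is the largest order of collusion that polynomial-time protocols can tolerate.

Several questions remain. We do not know the least communication when the dealer is computationally unbounded. Our dependence on $n$ and $s$ is probably not optimal. It would also be useful to base Corollary 1 on one-way functions alone, as [6] does for constant $t$.

## Appendix A. Proof of Lemma 2

The $\beta_j$ are distinct and nonzero. By the Vandermonde determinant, any $t$ of the vectors $(\beta_j,\dots,\beta_j^t)$ are linearly independent over $\mathbb F_{2^\mu}$, and hence over $\mathbb F_2$.

If $y\ne y'$ lie in a subcube with at most $t$ free coordinates, then $z(y)+z(y')$ is a nonempty sum of at most $t$ distinct $\alpha_j$. It is therefore nonzero, which proves injectivity.

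The subcube thus has at most $2^t$ evaluation points, all distinct. By interpolation, evaluation at these points is a surjective linear map on the polynomials of degree less than $2^t$. The image of a uniform polynomial under this map is uniform. ∎

## Appendix B. Proof of Lemma 3

We need the following classical fact [16].

**Lemma 4.** Let $V\subseteq\mathbb F$ be an $\mathbb F_2$-subspace of dimension $e$. Then

$$\Lambda_V(Z):=\prod_{v\in V}(Z+v)=\sum_{k=0}^{e}\gamma_kZ^{2^k}$$

for some $\gamma_k\in\mathbb F$. In particular, $\Lambda_V$ is additive.

*Proof.* For $V=\{0\}$ we have $\Lambda_V=Z$. Suppose that the claim holds for $V$, and let $a\notin V$. The polynomial for $V+\{0,a\}$ is

$$\Lambda_V(Z)\,\Lambda_V(Z+a)=\Lambda_V(Z)^2+\Lambda_V(a)\,\Lambda_V(Z),$$

which has the required form. ∎

We now prove Lemma 3. The randomness of $\mathrm{Release}(P,i,b)$ is uniform on the set $\Omega_P$ of tuples $(R_0,\dots,R_t,U_1,\dots,U_n)$ that satisfy (3) and the degree bounds. The sets $\Omega_P$ and $\Omega_{P'}$ have the same size. It therefore suffices to find a translation that maps $\Omega_P$ into $\Omega_{P'}$ and changes no visible token.

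Let $T$ be the free set of $\mathcal C$, and put $\mathcal C'=\{y\in\mathcal C:y_i=b\}$.

**Case 1: $\mathcal C'$ is empty.** Every $y\in\mathcal C$ has $y_i=1-b$, and the token $\tau_{i,1-b}$ is not issued. Hence no token of party $i$ is visible. Adding $P+P'$ to $U_i$ is the required translation.

**Case 2: $\mathcal C'$ is not empty.** Then $\mathcal C'$ is a subcube with free set $T'=T\setminus\{i\}$. Fix $y^*\in\mathcal C'$, and let $z^*=z(y^*)$. Let $V$ be the $\mathbb F_2$-span of $\{\alpha_j:j\in T'\}$, and let $e\le t$ be its dimension. Then $z(\mathcal C')=z^*+V$.

Write $\Lambda=\Lambda_V=\sum_k\gamma_kZ^{2^k}$, with $\gamma_k=0$ for $k>e$. The polynomial $P+P'$ vanishes on $z^*+V$, so

$$P+P'=\Lambda(Z+z^*)\,G,\qquad \deg G<D-2^e, \tag{6}$$

for some polynomial $G$. Define

$$R'_k=R_k+\gamma_kG,\qquad U'_j=U_j+y^*_j\,\Lambda(\alpha_j)\,G .$$

We check three things.

*The degree bounds hold.* If $\gamma_k\ne0$, then $k\le e$, and so $\deg G<D-2^k$. The bound on $U'_j$ follows from $\deg G<D$.

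*The new tuple satisfies (3) for $P'$.* By additivity, $\sum_jy_j^*\Lambda(\alpha_j)=\Lambda(z^*)$. Therefore

$$\sum_jU'_j=P+\sum_kZ^{2^k}R_k+\Lambda(z^*)\,G .$$

On the other hand, (6) gives

$$P'+\sum_kZ^{2^k}R'_k=P+\sum_kZ^{2^k}R_k+\bigl(\Lambda(Z+z^*)+\Lambda(Z)\bigr)G .$$

The right-hand sides agree, because $\Lambda(Z+z^*)+\Lambda(Z)=\Lambda(z^*)$.

*The visible tokens are unchanged.* By (4), the new tokens are

$$\tau'_{j,c}=\tau_{j,c}+(y^*_j+c)\,\Lambda(\alpha_j)\,G .$$

If $j\in T'$, then $\alpha_j\in V$, and so $\Lambda(\alpha_j)=0$. If $j\notin T'$, the only visible token of party $j$ has $c=y_j^*$. For $j\ne i$ this is because coordinate $j$ is fixed in $\mathcal C$. For $j=i$ it is because only $\tau_{i,b}$ is issued. In every case the added term is zero. ∎

## Appendix C. Proof of Robustness in Theorem 3

Fix $T$ with $|T|\le t$, and fix the inputs $x_j$ for $j\notin T$. Let $\varphi:\{0,1\}^T\to\{0,1\}$ be the residual function. The simulator works as follows.

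1. Sample uniform bits $u_j$ for $j\in T$ and $y_j$ for $j\notin T$. Let $\mathcal C$ be the subcube with free set $T$ whose other coordinates are these $y_j$.
2. For each $y'\in\mathcal C$, independently sample a transcript $(\mathbf N_1(y'),\dots,\mathbf N_n(y'))$ of Example 2 with output $\varphi(y'_T\oplus u_T)$.
3. For each $(i,b)$, interpolate a matrix polynomial $\mathbf P'_{i,b}$ of degree less than $D$ such that $\mathbf P'_{i,b}(z(y'))=\mathbf N_i(y')$ for all $y'\in\mathcal C$ with $y'_i=b$. This is possible because there are at most $2^t$ such points, and they are distinct by Lemma 2.
4. Independently run $\mathrm{Release}(\mathbf P'_{i,b},i,b)$ for each $(i,b)$. Output the bits from Step 1 and the tokens that are visible for $\mathcal C$.

The simulator takes time $\mathrm{poly}(2^t,n,s)$, and uses nothing about the program except $s$.

We compare its output with the real view. In the real execution, the bits $u_j$ for $j\in T$ and $y_j=x_j\oplus u_j$ for $j\notin T$ are independent and uniform, as in Step 1. Condition on them. This fixes $u$ and $\mathcal C$. The rest of the real view consists exactly of the tokens that are visible for $\mathcal C$.

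For $y'\in\mathcal C$ and $i\in[n]$, define

$$\widetilde{\mathbf N}_i(y')=\mathbf Q_{i,\,y'_i\oplus u_i}\bigl(z(y')\bigr).$$

Condition also on the polynomials (2). The real run $(i,b)$ is applied to $\mathbf Q_{i,\,b\oplus u_i}$. This polynomial takes the value $\widetilde{\mathbf N}_i(y')$ at $z(y')$ for every $y'\in\mathcal C$ with $y'_i=b$. By Lemma 3, we may replace it by the interpolant of these values without changing the distribution of its visible tokens.

All runs, and all matrix entries within a run, use independent randomness. We may therefore make all these replacements at once. The real tokens are thus distributed as the result of applying Steps 3 and 4 to the array $\widetilde{\mathbf N}$.

It remains to remove the conditioning on (2) and show that $\widetilde{\mathbf N}$ has the distribution of $\mathbf N$. By (2), the tuple $(\widetilde{\mathbf N}_i(y'))_{i\in[n]}$ is the transcript of Example 2 on the input $y'\oplus u$, with randomness $\mathbf A(z(y'))$, $\mathbf B(z(y'))$ and $\mathbf S_i(z(y'))$. The sharings are independent of $u$. By Lemma 2, this randomness has the distribution prescribed in Example 2 and is independent across $y'\in\mathcal C$.

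Finally, $y'\oplus u$ agrees with $x$ outside $T$, so

$$f(y'\oplus u)=\varphi(y'_T\oplus u_T).$$

By Example 2, the transcripts are distributed as in Step 2. The simulated and real views therefore have the same distribution. ∎

## Appendix D. Proof of Theorem 2

Let $\psi$ be a CNF formula in $v$ variables. Choose $n$ and $t$ with $v\le t<n$, and define

$$f(x)=x_n\wedge\psi(x_1,\dots,x_v).$$

This function has a branching program of size $O(|\psi|)$, which can be constructed in polynomial time.

Let $T=[v]$, and set $x_j=0$ for $v<j<n$. For $b\in\{0,1\}$, let $\mathrm{View}_b(\omega)$ be the view of $T$ when $x_n=b$ and the dealer's random tape is $\omega$. We claim that

$$\psi\text{ is unsatisfiable}\iff \mathrm{View}_0(\omega_0)=\mathrm{View}_1(\omega_1)\text{ for some }\omega_0,\omega_1 .$$

If $\psi$ is unsatisfiable, the residual function is zero for both values of $b$. By robustness, the two views have the same distribution, so their supports intersect.

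Conversely, suppose that an assignment $a$ satisfies $\psi$. A view contains $r_1,\dots,r_v$, and so determines all $n$ messages when the parties in $T$ use the inputs $a$. By correctness, these messages decode to $b$. Hence no view can arise for both values of $b$. This proves the claim.

A nondeterministic algorithm can now prove unsatisfiability by guessing $\omega_0$ and $\omega_1$, running the dealer and the encoders twice, and comparing the views.

For part (a), take $t=v$ and $n=v+1$. The algorithm takes time $2^{\delta v}\,\mathrm{poly}(|\psi|)$, with the same $\delta<1$ for every clause width. This contradicts NSETH.

For part (b), take the least $n$ with $t(n)\ge v$. Then $t(n-1)<v$. Since $t(n)/\log n\to\infty$, it follows that $n=2^{o(v)}$. Finding $n$ and running the algorithm take time $2^{o(v)}\,\mathrm{poly}(|\psi|)$, which contradicts NETH. ∎
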